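# From Bogoliubov–de Gennes to Ginzburg–Landau: all solutions near $T_{\rm c}$, with external fields and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Bogoliubov–de Gennes equation with weak periodic electric and magnetic potentials, at a distance of order $h^2$ from the critical temperature. We prove that every periodic solution, with no assumption on its size, energy or regularity, is the product of the Cooper pair profile and an approximate solution of the Ginzburg–Landau equation. The relative error is $O(h^2)$, which is optimal. Conversely, every nondegenerate solution of the Ginzburg–Landau equation gives rise to an exact solution of the Bogoliubov–de Gennes equation, unique up to symmetries. The a priori bound behind these results comes from a new trace inequality.

## 1. Introduction and main results

Superconductivity has a macroscopic description, due to Ginzburg and Landau [10], and a microscopic one, due to Bardeen, Cooper and Schrieffer [1]. Their equilibrium conditions are the Ginzburg–Landau (GL) equation and the Bogoliubov–de Gennes (BdG) equation. Gor'kov [11] argued that the first follows from the second near the critical temperature $T_{\rm c}$.

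For minimizers this was proved by Frank, Hainzl, Seiringer and Solovej [8, 9] in weak periodic fields, and by Deuchert, Hainzl and Maier [3, 4] in fields with nonzero flux. Chenn and Sigal [2] constructed vortex lattice solutions of the BdG equation.

The relation between general solutions of the two equations was first studied by Frank, Hainzl and Ou Yang [7]. For $T_{\rm c}-T\sim h^2$ they prove the factorization
$$\alpha(x,y)\approx h\,\psi(h(x+y)/2)\,\alpha_*(x-y)$$
with relative error $h^{1/6}$. They assume that there are no external fields, and that $\alpha$ is known to be of size $h$ and slowly varying. In the converse direction they obtain approximate solutions.

Here we remove both assumptions, replace $h^{1/6}$ by the optimal $h^2$, and construct exact solutions.

### 1.1. The Bogoliubov–de Gennes equation

Let $1\le d\le3$ and $h>0$. We consider kernels $\sigma(x,y)$ that are invariant under simultaneous translation of $x$ and $y$ by $h^{-1}\mathbb Z^d$. We identify them with integral operators, and also with functions of
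$$X=h(x+y)/2\in\mathbb T^d=\mathbb R^d/\mathbb Z^d,\qquad r=x-y\in\mathbb R^d .$$
Let $\|\cdot\|_k$ be the norm of $H^k(\mathbb T^d;L^2(\mathbb R^d))$, and let $\mathcal H^k$ be the subspace of kernels that are even in $r$. Then $\|\sigma\|_0^2=\operatorname{tr}\sigma^*\sigma$, where $\operatorname{tr}$ is the trace per unit volume. For $k=0,1$ these are the norms used in [7].

Put $\mathfrak h_0=-\nabla^2-\mu$ and
$$\mathfrak h=(-i\nabla+hA(hx))^2+h^2W(hx)-\mu,\qquad H(\Delta)=\begin{pmatrix}\mathfrak h&\Delta\\ \overline\Delta&-\overline{\mathfrak h}\end{pmatrix}.$$
The BdG equation at temperature $T=\beta^{-1}$ is
$$\boxed{\alpha=-\tfrac12\big[\tanh\big(\tfrac\beta2H(-2V\alpha)\big)\big]_{12}}\tag{1.1}$$
where $V$ multiplies the kernel by $V(r)$. A *solution* is any $\alpha\in\mathcal H^0$ satisfying (1.1). Almost all Floquet fibers of $V\alpha$ are Hilbert–Schmidt, so $H(-2V\alpha)$ is defined, and self-adjoint, fiber by fiber.

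### 1.2. The Ginzburg–Landau equation

The GL equation on $\mathbb T^d$ is
$$\boxed{\mathcal L\psi+\Lambda_3|\psi|^2\psi=0},\qquad \mathcal L=(-i\nabla+2A)\cdot\Lambda_0(-i\nabla+2A)+\Lambda_1W-\Lambda_2D .\tag{1.2}$$
The coefficients are given in Section 1.6.

Both equations are invariant under multiplication by constant phases and under those translations of $X$ that preserve $A$ and $W$. We call this compact group the *symmetry group*. A solution $\psi_0$ of (1.2) is *nondegenerate* if the kernel of the real-linear linearization of (1.2) at $\psi_0$ is the tangent space of the orbit of $\psi_0$.

### 1.3. Assumptions

Let $\chi_\beta(E)=\tanh(\beta E/2)/E$. We assume the following throughout.

- **(A1)** $\mu\in\mathbb R$, and $A$, $W$ are real, smooth and $\mathbb Z^d$-periodic.
- **(A2)** $V\ge0$ is even, $V\in L^1$ and $(1+|r|^2)V\in L^\infty$.
- **(A3)** For some $\beta_{\rm c}=T_{\rm c}^{-1}\in(0,\infty)$, the operator $\ell=1-V^{1/2}\chi_{\beta_{\rm c}}(\mathfrak h_0)V^{1/2}$ is nonnegative on $L^2(\mathbb R^d)$, and its kernel is spanned by an even function $\varphi_*$.
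- **(A4)** $\beta=\beta_{\rm c}(1+Dh^2)$ with a fixed $D\in\mathbb R$.

We take $\varphi_*$ real and normalized, and put
$$v=V^{1/2}\varphi_*,\qquad \alpha_*=\chi_{\beta_{\rm c}}(\mathfrak h_0)v ,$$
so that $V^{1/2}\alpha_*=\varphi_*$. Let $P$ be the projection onto $\varphi_*$. Since $1-\ell$ is compact, $\ell\ge\theta P^\perp$ for some $\theta>0$. By [8, Proposition 1], $e^{c|r|}\varphi_*\in L^2$ for some $c>0$.

In [7] the analogue of (A3) is stated for even functions only. However, the proof of Proposition 4.4 there applies the gap of $\ell$ to functions $e^{\pm ik\cdot r/2}u$, which are not even. It therefore uses (A3) in the present form. See Roos [13] for this distinction.

### 1.4. Main results

**Theorem 1.1.** *For all sufficiently small $h$, every solution $\alpha$ of (1.1) can be written as*
$$\alpha=h\,\psi(X)\,\alpha_*(r)+\xi ,$$
*where*
$$\|\psi\|_{H^4}\lesssim\|\psi\|_{L^2}\lesssim1,\qquad \|\xi\|_2\lesssim h^3\|\psi\|_{L^2},\qquad \big\|\mathcal L\psi+\Lambda_3|\psi|^2\psi\big\|_{L^2}\lesssim h^2\|\psi\|_{L^2}.$$

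**Theorem 1.2.** *Let $\psi_0\in H^1(\mathbb T^d)$ solve (1.2), and let $h$ be sufficiently small.*

*(a) There is an $\alpha\in\mathcal H^2$ with $\|\alpha-h\psi_0\alpha_*\|_2\lesssim h^3\|\psi_0\|_{L^2}$ for which the two sides of (1.1) differ by $O(h^5\|\psi_0\|_{L^2})$ in $\mathcal H^2$.*

*(b) If $\psi_0$ is nondegenerate, then (1.1) has an exact solution $\alpha$ with $\|\alpha-h\psi_0\alpha_*\|_2\lesssim h^3$. There is a $\delta>0$, independent of $h$, such that every solution $\alpha'$ with $\|\alpha'-h\psi_0\alpha_*\|_0\le\delta h$ lies in the orbit of $\alpha$.*

*(c) If all solutions of (1.2) are nondegenerate, then (b) defines a bijection between the orbits of solutions of (1.2) and those of (1.1).*

In (b) and (c), the constants and the threshold for $h$ depend on the GL solutions involved.

**Proposition 1.3.** *Let $A=W=0$ and $q\in2\pi\mathbb Z^d\setminus\{0\}$. For all but finitely many $D>q\cdot\Lambda_0q/\Lambda_2$, the function*
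$$\psi_0=ae^{iq\cdot X},\qquad a>0,\qquad \Lambda_3a^2=\Lambda_2D-q\cdot\Lambda_0q,$$
*is a nondegenerate solution of (1.2). The corresponding solution of (1.1) satisfies*
$$\liminf_{h\to0}\ h^{-3}\inf_{\psi\in L^2}\|\alpha-h\psi\alpha_*\|_0>0 .$$

The smallness assumption of [7] is removed by means of the following inequality.

**Theorem 1.4.** *Let $H_0$ and $\Theta$ be Hermitian matrices, and suppose that some Hermitian unitary matrix commutes with $H_0$ and anticommutes with $\Theta$. Let $f$ be odd, Lipschitz, nondecreasing, and concave on $[0,\infty)$. Then*
$$\operatorname{Tr}\Theta f(H_0+\Theta)\le\operatorname{Tr}\Theta\,\frac{f(H_0)}{H_0}\,\Theta ,\tag{1.3}$$
*where $f(E)/E$ means $f'(0)$ at $E=0$.*

### 1.5. Discussion of the results

(a) For $A=W=0$, Theorem 1.1 of [7] assumes $\|\alpha\|_1\lesssim h$. It gives $\|\xi\|_1\lesssim h^{7/6}$ and a GL error $h^{1/6}$ in $H^{-1}$. Theorem 1.2 of [7] gives a BdG error $h^{19/6}$ in $\mathcal H^0$. Here the assumption becomes a conclusion, and the three exponents become $3$, $2$ and $5$, in stronger norms.

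(b) Proposition 1.3 shows that the order $h^3$ of $\xi$ is optimal for every admissible $V$. It also provides solutions that are not translation invariant. A proof of the existence of non-minimal solutions is announced in [7].

(c) If $\mathcal L>0$, testing the last bound of Theorem 1.1 with $\psi$ shows that $\alpha=0$ is the only solution for small $h$. The shift of the critical temperature found for minimizers in [9] thus holds, to leading order, for all critical points.

(d) The a priori bounds of [8] come from a relative entropy inequality and apply to states of low free energy. Inequality (1.3) uses the equation instead. For translation invariant states it reduces to the monotonicity of $\tanh(E)/E$ on $(0,\infty)$, which underlies [12].

(e) As in [8], $A$ is periodic, so fields with nonzero flux are not covered. For degenerate GL solutions we obtain only approximate BdG solutions.

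### 1.6. Conventions

Implicit constants depend only on $d,\mu,V,A,W,D$, unless stated otherwise. Let
$$\varepsilon_p=p^2-\mu,\qquad \hat v(p)=\int v(r)e^{-ip\cdot r}dr,\qquad \Xi_\beta(E,E')=\frac{\tanh(\beta E/2)+\tanh(\beta E'/2)}{E+E'} .$$
Sums over $\omega$ run through $\pi T(2\mathbb Z+1)$. With $d\tilde p=(2\pi)^{-d}dp$ and $\beta=\beta_{\rm c}$, the coefficients are
$$q\cdot\Lambda_0q=-\tfrac12\partial_s^2\Big|_{s=0}\int\hat v^2\,\Xi_{\beta}(\varepsilon_{p+sq/2},\varepsilon_{p-sq/2})\,d\tilde p,\qquad \Lambda_1=-\int\hat v^2\chi_{\beta}'(\varepsilon_p)\,d\tilde p,$$
$$\Lambda_2=\frac{\beta}2\int\frac{\hat v^2\,d\tilde p}{\cosh^2(\beta\varepsilon_p/2)},\qquad \Lambda_3=8T\sum_\omega\int\frac{\hat v^4\,d\tilde p}{(\omega^2+\varepsilon_p^2)^2}.$$
Up to normalization, $\Lambda_0$, $\Lambda_1$ and $\Lambda_3/2$ are the coefficients of the GL energy in [8]. The matrix $\Lambda_0$ is positive definite, by (4.1) below.

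### 1.7. Outline of the proof

As in [6, 7], we pass to a Birman–Schwinger form of the equation (Section 2). In the variables $(X,r)$ all terms are even in $h$, which is the reason for the rate $h^2$ (Section 3). Instead of a Lyapunov–Schmidt reduction, we prove norm resolvent convergence of the linear part (Section 4). The nonlinear part is treated in Section 5, and Theorem 1.4 is proved, with a remainder, in Section 6. Sections 7 and 8 complete the proofs.

## 2. The Birman–Schwinger formulation

Let $G_\omega=(i\omega-\mathfrak h)^{-1}$, so that $(i\omega+\overline{\mathfrak h})^{-1}=-\overline G_\omega$. For $\phi\in\mathcal H^0$ put $\sigma=V^{1/2}\phi$, and let $\widetilde G_\omega$ be the lower right entry of $(i\omega-H(-2h\sigma))^{-1}$. Its operator norm is at most $|\omega|^{-1}$. The upper right entry is $-2hG_\omega\sigma\widetilde G_\omega$, and
$$\widetilde G_\omega=-\overline G_\omega-4h^2\,\overline G_\omega\overline\sigma G_\omega\sigma\widetilde G_\omega .\tag{2.1}$$
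From $\tanh(\beta E/2)=-2T\sum_\omega(i\omega-E)^{-1}$, with symmetric summation, we obtain
$$\alpha[\phi]:=-\tfrac12\big[\tanh\big(\tfrac\beta2H(-2h\sigma)\big)\big]_{12}=-2hT\sum_\omega G_\omega\sigma\widetilde G_\omega=hK\sigma-h^3N(\sigma),\tag{2.2}$$
where
$$K\sigma=2T\sum_\omega G_\omega\sigma\overline G_\omega,\qquad N(\sigma)=-8T\sum_\omega G_\omega\sigma\overline G_\omega\overline\sigma G_\omega\sigma\widetilde G_\omega .\tag{2.3}$$
Transposition amounts to $\omega\mapsto-\omega$, so $K$ and $N$ preserve symmetric kernels. The operator $K$ is self-adjoint on $\mathcal H^0$.

Define
$$L=1-V^{1/2}KV^{1/2},\qquad \mathcal N_h(\phi)=V^{1/2}N(V^{1/2}\phi),\qquad \mathcal E(\phi)=L\phi+h^2\mathcal N_h(\phi).$$
Then
$$V^{1/2}\alpha[\phi]=h\,(\phi-\mathcal E(\phi)).\tag{2.4}$$
Hence the maps $\alpha\mapsto h^{-1}V^{1/2}\alpha$ and $\phi\mapsto\alpha[\phi]$ identify solutions of (1.1) with solutions of $\mathcal E(\phi)=0$.

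## 3. Preliminary material

The operator product takes the form
$$(\sigma\sigma')(X,r)=\int\sigma\big(X+\tfrac h2(r-s),s\big)\,\sigma'\big(X-\tfrac h2s,r-s\big)\,ds .\tag{3.1}$$
This formula makes sense for all real $h$ and is invariant under $(h,r)\mapsto(-h,-r)$.

Let $|\sigma|_2=\int\|\sigma(\cdot,r)\|_{H^2}\,dr$. Since $H^2(\mathbb T^d)$ is an algebra contained in $L^\infty$, Young's inequality gives, uniformly in $h$,
$$\|\sigma\sigma'\|_k+\|\sigma'\sigma\|_k\lesssim|\sigma|_2\|\sigma'\|_k\quad(k=0,2),\qquad |V^{1/2}\phi|_2\lesssim\|\phi\|_2 .\tag{3.2}$$
By Schur's test, $|\sigma|_2$ also dominates the operator norm.

Position space bounds on the resolvents were used in a similar way in [6]. In the next lemma $\omega=\pi(2n+1)T$ depends on $h$ through (A4).

**Lemma 3.1.** *The kernel $G_\omega(X,r)$ extends to $|h|\le h_0$ and is invariant under $(h,r)\mapsto(-h,-r)$. For $j+|a|\le4$,*
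$$\int\langle r\rangle^8\sup_X|\partial_h^j\partial_X^aG_\omega|\,dr\lesssim|\omega|^{-1},\qquad \int\langle r\rangle^8\sup_X|G_\omega|^2\,dr\lesssim|\omega|^{-1/2}.$$
*At $h=0$ it is the free resolvent kernel at $T_{\rm c}$, and $\partial_hG_\omega|_{h=0}=A(X)\cdot\gamma_\omega(r)$ with an odd function $\gamma_\omega$.*

*Proof.* The kernel $g$ of $(i\omega-\mathfrak h_0)^{-1}$ is, up to sign, a Yukawa kernel. Its mass $k=\sqrt{-\mu-i\omega}$ satisfies $\operatorname{Re}k\gtrsim|k|\sim|\omega|^{1/2}$. Hence, for every $n$,
$$\|\langle r\rangle^ng\|_{L^1}\lesssim|\omega|^{-1},\qquad\|\langle r\rangle^n\nabla g\|_{L^1}\lesssim|\omega|^{-1/2},\qquad\|\langle r\rangle^ng\|_{L^2}\lesssim|\omega|^{-1/4}.$$
The $h$-derivatives of $g$ obey the same bounds, because $\partial_\omega g=-ig*g$.

We expand $G_\omega=g\sum_{l\ge0}(hb)^l$, where
$$b(X,r)=-2iA(X+\tfrac h2r)\cdot\nabla g(r)+h\,(A^2+W-i\operatorname{div}A)(X+\tfrac h2r)\,g(r).$$
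By (3.1), the $l$-th term is an integral over $r_0+\dots+r_l=r$ in which the fields are evaluated at points $X+\frac h2\sum_i\pm r_i$. Each derivative produces $O(l)$ terms and at most one factor $\sum_i|r_i|$. By Young's inequality the $l$-th term therefore obeys the stated bounds with an extra factor $C^lh_0^{(l-4)_+}$. This is summable for small $h_0$.

Both $g$ and $hb$ have the stated invariance, and $\gamma_\omega=-2i\,g*\nabla g$. ∎

Applying (3.1) twice gives
$$(K\sigma)(X,r)=2T\sum_\omega\iint G_\omega\big(X+\tfrac h2(r-s),s\big)\,\sigma\big(X+\tfrac h2(s'-s),r-s-s'\big)\,\overline{G}_\omega\big(X-\tfrac h2(r-s'),s'\big)\,ds\,ds'.\tag{3.3}$$
Thus Lemma 3.1 implies, for $\sigma$ independent of $h$,
$$\|\partial_h^jK\sigma\|_k\lesssim\|\langle r\rangle^j\sigma\|_{k+j}\qquad(j+k\le4).\tag{3.4}$$
If $\sigma$ is even in $r$, then so is $K\sigma$. By the invariance above, $K\sigma$ is then **even in $h$**. At $h=0$ we have $K=\chi_{\beta_{\rm c}}(\mathfrak h_0)$, acting in $r$, and $L=\ell$.

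## 4. Linear analysis

Let $m$ be the Fourier multiplier $\min\{1,h|q|\}$ in the variable $X$, with $q\in2\pi\mathbb Z^d$. The subscripts $<$ and $>$ denote restriction to $h|q|\le1$ and $h|q|>1$. We write $f_*(X)=\int\varphi_*(r)f(X,r)\,dr$.

Let $L^0$ be the operator $L$ for $A=W=D=0$. On the $q$-th Fourier mode it acts, with $k=hq$, as
$$L^0(k)=1-V^{1/2}\,\Xi_{\beta_{\rm c}}(\varepsilon_{p+k/2},\varepsilon_{p-k/2})\,V^{1/2}.$$
We recall an argument from [5, 7]. It rests on the inequality $\Xi_\beta(E,E')\le\frac12(\chi_\beta(E)+\chi_\beta(E'))$; see [7, Lemma 4.5]. For even, normalized $u$ this gives
$$\langle u,L^0(k)u\rangle\ge\tfrac12\sum_\pm\langle e^{\pm ik\cdot r/2}u,\ell\,e^{\pm ik\cdot r/2}u\rangle\ge\theta\big(1-|\langle\varphi_*\cos(k\cdot r/2),u\rangle|^2\big).$$
Consequently,
$$\langle u,L^0(k)u\rangle\ge\theta\int\varphi_*^2\sin^2(k\cdot r/2)\,dr\gtrsim\min\{1,k^2\}.\tag{4.1}$$
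The last step holds because the integral is positive for $k\ne0$, has a positive definite Hessian at $k=0$, and tends to $1/2$ at infinity.

**Lemma 4.1.** *For $u\in\mathcal H^k$ and $k=0,2$,*
$$\|(L-L^0)u\|_k\lesssim h\|mu\|_k+h^2\|u\|_k .$$
*Moreover, $\|(L-\ell)u\|_0\lesssim h^2\|u\|_2$.*

*Proof.* In (3.3), expand $T$ and the two kernels $G_\omega$ to first order in $h$, keeping the shifted arguments. The zeroth order gives $L^0$, and the remainders are $O(h^2\|u\|_k)$.

The first order terms contain a factor $hA$. Replacing the argument of $A$ by $X$ costs a factor $h^2(|r|+|s|+|s'|)$, and $|r|$ is absorbed by the outer factor $V^{1/2}$. Replacing the first argument of $\sigma$ by $X$ costs $O(h\|mu\|_k)$, since
$$\|u(\cdot+hz,\cdot)-u\|_k\lesssim\langle z\rangle\|mu\|_k .$$
What remains is $hV^{1/2}A(X)$ times the convolution in $r$ of $V^{1/2}u$ with an odd function. This is odd in $r$, whereas $(L-L^0)u$ is even. It therefore drops out when we take even parts.

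For the last claim, (3.3) shows that $L^0(k)$ has bounded second derivatives in operator norm. It is also even in $k$, so $\|L^0(k)-\ell\|\lesssim k^2$. ∎

By (4.1) and Lemma 4.1, the operator $(L-L^0)(L^0+\kappa h^2)^{-1}$ has norm $O(\kappa^{-1/2})$ on $\mathcal H^0$ and on $\mathcal H^2$. Fix $\kappa\ge1$ so large that this norm is at most $1/2$ and $\mathcal L+\kappa\ge1$. Then
$$\mathcal R_h=h^2(L+\kappa h^2)^{-1}$$
exists and satisfies $\|(m^2+h^2)\mathcal R_hf\|_k\lesssim h^2\|f\|_k$. In particular,
$$\|(\mathcal R_hf)_<\|_2\lesssim\|f\|_0,\qquad\|(\mathcal R_hf)_>\|_k\lesssim h^2\|f\|_k\quad(k=0,2).\tag{4.2}$$

Let $L_2=\frac12\partial_h^2L|_{h=0}$. For $u=\psi\varphi_*$ we have $\ell u=0$. Hence (3.4) and evenness in $h$ give
$$\|Lu-h^2L_2u\|_0\lesssim h^4\|\psi\|_{H^4},\qquad\|Lu\|_2+h^2\|L_2u\|_2\lesssim h^2\|\psi\|_{H^4}.\tag{4.3}$$

**Lemma 4.2.** *We have $(L_2(\psi\varphi_*))_*=\mathcal L\psi$.*

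*Proof.* By (3.3) and the series in Lemma 3.1, the left side is a linear combination of
$$\partial_j\partial_k\psi,\quad A_j\partial_k\psi,\quad A_jA_k\psi,\quad W\psi,\quad D\psi,\quad(\partial_jA_k)\psi ,$$
with coefficients independent of $A$, $W$ and $D$. For constant $A$ and $W$, the operator $K$ is the Fourier multiplier
$$\Xi_\beta\big(\varepsilon_{p+h(q+2A)/2}+h^2W,\ \varepsilon_{p-h(q+2A)/2}+h^2W\big).$$
Expanding it shows that the two sides agree except possibly for a multiplication operator $\sum c_{jk}\,\partial_jA_k$.

On both sides, complex conjugation replaces $A$ by $-A$, so this function is purely imaginary. Both sides define symmetric operators, so it is also real. Hence it vanishes. ∎

**Proposition 4.3.** *Let $\mathcal R_0f=\big((\mathcal L+\kappa)^{-1}f_*\big)\varphi_*$. Then*
$$\|(\mathcal R_h-\mathcal R_0)f\|_2\lesssim h^2\|f\|_2 .$$

*Proof.* Write $u=\mathcal R_0f=\psi\varphi_*$, so that $\|\psi\|_{H^4}\lesssim\|f\|_2$. Let $w=\ell^{-1}P^\perp(f-L_2u)$, so that $\|w\|_2\lesssim\|f\|_2$. By Lemma 4.2, $L_2u+\kappa u+\ell w=f$. Therefore
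$$\rho:=h^{-2}(L+\kappa h^2)(u+h^2w)-f=(h^{-2}Lu-L_2u)+(L-\ell+\kappa h^2)w .$$
By (4.3) and Lemma 4.1, $\|\rho\|_0\lesssim h^2\|f\|_2$ and $\|\rho\|_2\lesssim\|f\|_2$. Now (4.2) gives
$$\|u+h^2w-\mathcal R_hf\|_2=\|\mathcal R_h\rho\|_2\lesssim h^2\|f\|_2 .\qquad∎$$

## 5. Nonlinear analysis

**Lemma 5.1.** *Fix a ball in $\mathcal H^2$, on which the constants may depend, and let $h$ be small.*

*(a) On this ball, $\phi\mapsto N(V^{1/2}\phi)$ and $\mathcal N_h$ are smooth maps into $\mathcal H^2$, in the real sense. They are bounded by $C\|\phi\|_2^3$, and their first two derivatives are bounded uniformly in $h$.*

*(b) For $\psi\varphi_*$ in the ball,*
$$\big\|\mathcal N_h(\psi\varphi_*)_*-\Lambda_3|\psi|^2\psi\big\|_{L^2}\lesssim h^2\|\psi\|_{H^2}^3 .$$
*The derivative of this difference in a direction $\eta\in H^2$ is $O(h^2\|\eta\|_{H^2})$ in $L^2$.*

*(c) For $\phi$ in the ball and any generator $\mathsf T$ of the symmetry group, $\operatorname{Re}\langle\mathcal E(\phi),\mathsf T\phi\rangle=0$.*

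*Proof.* By (3.2) and Lemma 3.1 we may iterate (2.1). This gives the convergent series
$$N(\sigma)=8T\sum_{l\ge0}(-4h^2)^l\sum_\omega G_\omega\sigma\,(\overline G_\omega\overline\sigma G_\omega\sigma)^{l+1}\,\overline G_\omega ,$$
which proves (a).

In (b), the terms with $l\ge1$ are $O(h^2)$. The term $l=0$, with $\sigma=\psi v$ and integrated against $v$, is even in $h$. At $h=0$ it equals $\Lambda_3|\psi|^2\psi$, since (3.1) is then a convolution in $r$. Its second $h$-derivative contains moments of $v$ and $G_\omega$, and at most two derivatives distributed over three translates of $\psi$ or $\overline\psi$. Such products are bounded in $L^2$ by $C\|\psi\|_{H^2}^3$, because $H^2\subset L^\infty$ and $H^1\subset L^4$. Taylor's formula proves the first claim. The same estimate with one factor replaced by $\eta$ proves the second.

For (c), cyclicity of the trace shows that $\mathcal E$ is the gradient, for the real part of the $\mathcal H^0$ inner product, of
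$$\tfrac12\langle\phi,L\phi\rangle+h^2\sum_{l\ge0}\frac{8T(-4h^2)^l}{2l+4}\sum_\omega\operatorname{Re}\operatorname{tr}\big(\overline\sigma G_\omega\sigma\overline G_\omega\big)^{l+2}.$$
This functional is constant along orbits. Orbits are bounded in $\mathcal H^2$ and differentiable in $\mathcal H^0$, so we may differentiate along them. ∎

We also need a bound that requires no regularity. Suppose that $V^{1/2}\phi$ and $V^{1/2}\phi'$ have operator norm at most $M\le h^{-1}$. Then (2.3) and the resolvent identity give
$$\|\mathcal N_h(\phi)-\mathcal N_h(\phi')\|_0\lesssim M^2\|\phi-\phi'\|_0 .\tag{5.1}$$

The equation $\mathcal E(\phi)=0$ is equivalent to
$$\phi=\mathcal F_h(\phi):=\mathcal R_h\big(\kappa\phi-\mathcal N_h(\phi)\big).\tag{5.2}$$
Finally, (2.2), (3.4) and Lemma 5.1(a) show that, for $\psi$ in a bounded subset of $H^4$,
$$\|\phi-\psi\varphi_*\|_2\lesssim h^2\|\psi\|_{H^4}\quad\Longrightarrow\quad\|\alpha[\phi]-h\psi\alpha_*\|_2\lesssim h^3\|\psi\|_{H^4}.\tag{5.3}$$

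## 6. A trace inequality

In this section $\|\cdot\|$ is the Hilbert–Schmidt norm and $\langle S,S'\rangle=\operatorname{Re}\operatorname{Tr}S^*S'$. The notation introduced in the proof below is local to it.

Let $f_\lambda(E)=\max\{-\lambda,\min\{E,\lambda\}\}$. Every $f$ in Theorem 1.4 is of the form
$$f(E)=f'(\infty)E+\int_0^\infty f_\lambda(E)\,d\varrho(\lambda),\qquad\varrho=-f''\ge0 .\tag{6.1}$$
Inequality (1.3) is linear in $f$ and is an equality for $f(E)=E$. So Theorem 1.4 follows from the next proposition.

**Proposition 6.1.** *Let $\mathcal D_\lambda$ be the right side of (1.3) minus the left side, for $f=f_\lambda$. Then $\mathcal D_\lambda\ge0$. Moreover, for $Q=\mathbf 1(\lambda\le|H_0|\le\lambda')$ and a universal constant $C$,*
$$\|Q\Theta\|\le C\,\frac{\lambda'}{\lambda}\Big((\lambda^2\mathcal D_\lambda\operatorname{Tr}Q)^{1/4}+\mathcal D_\lambda^{1/2}\Big).\tag{6.2}$$

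*Proof.* By scaling we may take $\lambda=1$. We call a matrix even or odd if it commutes or anticommutes with the given unitary. Odd matrices have trace zero.

*Step 1. Two identities.* Let $H=H_0+\Theta$, and write $f_1(H)=c+Z$ with $c$ even and $Z$ odd. Let $p,q\ge0$ be the even parts of $\nu_+$ and $\nu_-$, where $\nu_\pm=(\pm H-1)_+$. Since $H=f_1(H)+\nu_+-\nu_-$, we have
$$H_0=c+p-q .$$
The matrix $n=1-c^2-Z^2$ is the even part of $1-f_1(H)^2$, so $n\ge0$. Put
$$B=p+q,\qquad B_0=(|H_0|-1)_+,\qquad K_0=1+B_0,\qquad R=\Theta-K_0Z,\qquad F=RZ .$$
Since $f_1(H_0)/H_0=K_0^{-1}$,
$$\mathcal D_1=\|K_0^{-1/2}R\|^2+\operatorname{Tr}F .\tag{6.3}$$

The identity $\nu_\pm f_1(H)=\pm\nu_\pm$ can be written as $\nu_\pm Z=\pm\nu_\pm(1\mp c)$. Its even part gives
$$F=p(1-c)+q(1+c)-B_0Z^2 .\tag{6.4}$$
It also gives $Z\nu_\pm Z=(1\mp c)\nu_\pm(1\mp c)$. Hence $\operatorname{Tr}pZ^2=\operatorname{Tr}p(1-c)^2$ and $\operatorname{Tr}qZ^2=\operatorname{Tr}q(1+c)^2$. Using $1\mp c=\frac12(1-c^2)+\frac12(1\mp c)^2$, we obtain
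$$\operatorname{Tr}F=\operatorname{Tr}(B-B_0)Z^2+\tfrac12\operatorname{Tr}Bn .$$

We now decompose into blocks with respect to $P_1=\mathbf 1(|H_0|\ge1)$ and $P_0=1-P_1$. Write
$$c=\begin{pmatrix}c_1&y^*\\ y&c_0\end{pmatrix},\qquad x=(c^2)_{01}=yc_1+c_0y,\qquad Y=y^*y,\qquad w=(Z^2)_{11},\qquad M=B_{11}-B_0 .$$
With $J=P_1-P_0$ we have $\operatorname{Tr}BJnJ\ge0$, and therefore
$$\tfrac12\operatorname{Tr}Bn\ge\tfrac12\operatorname{Tr}B(n-JnJ)=2\langle n_{01},B_{01}\rangle .$$
Since $(Z^2+n)_{01}=-x$ and $\operatorname{Tr}B_{00}(Z^2)_{00}\ge0$, it follows that
$$\operatorname{Tr}F\ge\operatorname{Tr}Mw-2\langle x,B_{01}\rangle .\tag{6.5}$$

*Step 2. The rows in $P_0$.* We claim that
$$\|P_0R\|^2-2\langle x,B_{01}\rangle\ge2\|Y\|^2-\operatorname{Tr}(1-c_1^2)Y .\tag{6.6}$$
Since $(q-p)_{01}=y$, formula (6.4) gives
$$F_{01}=B_{01}+yc_1+(q_{00}-p_{00})y,\qquad F_{00}=p_{00}(1-c_0)+q_{00}(1+c_0)+yy^* .$$
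We have $yy^*\le1-c_0^2$. So $y^*$ and $x^*$ vanish on the eigenvectors of $c_0$ with eigenvalue $\pm1$, and the series
$$\Sigma=\sum_{k\ge0}c_0^k(yy^*+xx^*)c_0^k$$
converges. It satisfies $\Sigma-c_0\Sigma c_0=yy^*+xx^*$. Consequently, the anticommutators satisfy
$$\{1\pm c_0,\Sigma\}=(1\pm c_0)\Sigma(1\pm c_0)+yy^*+xx^*\ge\mp(yx^*+xy^*).$$

Let $t_0$ be the block row $(x\ \ \Sigma)$. By the last inequality, the terms with $p_{00}$ and $q_{00}$ in $2\langle t_0,P_0F\rangle$ are nonnegative. Hence
$$2\langle t_0,P_0F\rangle\ge2\langle x,B_{01}\rangle+2\langle x,yc_1\rangle+2\operatorname{Tr}\Sigma yy^* .$$
Next we use $Z^2\le1-c^2$ and $\operatorname{Tr}\Sigma^2c_0^2\ge\operatorname{Tr}\Sigma c_0\Sigma c_0$ to get
$$\|t_0Z\|^2\le\|x\|^2-2\operatorname{Tr}\Sigma xx^*+\operatorname{Tr}\Sigma^2(1-c_0^2)\le\|x\|^2+\operatorname{Tr}\Sigma(yy^*-xx^*).$$
Since $\|P_0R\|^2\ge2\langle t_0,P_0F\rangle-\|t_0Z\|^2$, the left side of (6.6) is at least
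$$2\langle x,yc_1\rangle-\|x\|^2+\operatorname{Tr}\Sigma(yy^*+xx^*)\ge\|yc_1\|^2-\|c_0y\|^2+\|Y\|^2 .$$
Finally, $c_0^2\le1-yy^*$ gives $\|c_0y\|^2\le\operatorname{Tr}Y-\|Y\|^2$. This proves (6.6).

*Step 3. The rows in $P_1$.* On the range of $P_1$, let $s=\operatorname{sgn}H_0$. For a matrix $S$ on this space, put $S^\parallel=\frac12(S+sSs)$ and $S^\perp=S-S^\parallel$. Define
$$\rho=1-sc_1,\qquad\Pi=\rho^\parallel,\qquad\eta=\rho^\perp,\qquad a=\rho^*\rho,\qquad b=a+Y .$$
Here $\Pi$ is Hermitian and $\eta$ is anti-Hermitian. We have
$$1-c_1^2=2\Pi-a,\qquad2\Pi=w+b+n_{11}.\tag{6.7}$$
From $p,q\ge0$ we get $B_{11}^\parallel\ge s(p-q)_{11}^\parallel=B_0+\Pi$, that is, $M^\parallel\ge\Pi$. Inserting $q-p=c-H_0$ into (6.4) gives
$$F_{11}=M+b-\rho^*+B_0(\rho-w).$$

Let $\Gamma=\Pi-w^\parallel$ and
$$t=\rho-w+\Gamma=2\Gamma+\eta-w^\perp .$$
With $R'=K_0^{-1/2}P_1R-\frac12K_0^{1/2}tZ$ we have
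$$\|K_0^{-1/2}P_1R\|^2=\|R'\|^2+\langle t,F_{11}\rangle-\tfrac14\|tZ\|^2-\tfrac14\|B_0^{1/2}tZ\|^2 .$$
We estimate the three parts of $\langle t,F_{11}\rangle$. First, since $B_0$ commutes with $s$,
$$\langle t,B_0(\rho-w)\rangle=2\|B_0^{1/2}\Gamma\|^2+\|B_0^{1/2}t^\perp\|^2\ge\tfrac12\|B_0^{1/2}tZ\|^2 .$$
Second, $2\Pi-w^\parallel$ is nonnegative by (6.7) and commutes with $s$, so
$$\operatorname{Tr}Mw+\langle t,M\rangle=\operatorname{Tr}M(2\Pi-w^\parallel)\ge\operatorname{Tr}\Pi(2\Pi-w^\parallel).$$
Third,
$$\langle t,b-\rho^*\rangle=2\operatorname{Tr}\Gamma(b-\Pi)-\operatorname{Tr}w^\perp b+\|\eta\|^2 .$$
Combining these with (6.3), (6.5) and (6.6), we arrive at
$$\mathcal D_1\ge\|R'\|^2+\tfrac14\|B_0^{1/2}tZ\|^2+\mathcal S,\tag{6.8}$$
where
$$\mathcal S=\operatorname{Tr}\big[\Pi w+2\Pi a-(w+w^\parallel)b+aY+2Y^2\big]+\|\eta\|^2-\tfrac14\|tZ\|^2 .$$
We insert (6.7) and drop the term $\operatorname{Tr}n_{11}a\ge0$. This gives
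$$\mathcal S\ge\tfrac12\|w\|^2+\|b\|^2+\|Y\|^2+\operatorname{Tr}\big[(\tfrac12w-w^\parallel)b-wY+\tfrac12n_{11}w\big]+\|\eta\|^2-\tfrac14\|tZ\|^2 .\tag{6.9}$$

*Step 4. Conclusion.* We bound $\|tZ\|^2=\operatorname{Tr}twt^*$ in two ways. By (6.7), $t=n_{11}+(\eta+b-w^\parallel)$. Since $0\le w,n_{11}\le1$,
$$\|tZ\|^2\le2\operatorname{Tr}n_{11}w+2\|\eta\|^2+2\|b-w^\parallel\|^2 .\tag{6.10}$$
On the other hand,
$$\|(\rho-w)Z\|^2=\operatorname{Tr}wa-\operatorname{Tr}w^2(2\Pi-w)\le\operatorname{Tr}wa .$$
In the same way $\|\Gamma Z\|^2\le\operatorname{Tr}w^\parallel\Pi^2\le\operatorname{Tr}w^\parallel a$, because $a^\parallel=\Pi^2+\eta^*\eta$. Hence
$$\|tZ\|^2\le2\operatorname{Tr}(w+w^\parallel)a .\tag{6.11}$$

Inserting the mean of (6.10) and (6.11) into (6.9) yields
$$\begin{aligned}\mathcal S\ge{}&\tfrac14\|w\|^2-\tfrac12\operatorname{Tr}w(b+Y)+\tfrac14\|w^\perp\|^2+\tfrac14\operatorname{Tr}w^\perp(2b+a)\\&+\tfrac34\|b\|^2+\|Y\|^2+\tfrac14\operatorname{Tr}n_{11}w+\tfrac34\|\eta\|^2 .\end{aligned}$$
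For the first mixed term,
$$\tfrac12\operatorname{Tr}w(b+Y)\le\tfrac15\|w\|^2+\tfrac5{16}\|b+Y\|^2\le\tfrac15\|w\|^2+\tfrac5{11}\|b\|^2+\|Y\|^2 .$$
For $S\ge0$ we have $\|S^\perp\|^2\le\frac12\|S\|^2$, because $\operatorname{Tr}SsSs\ge0$. Also $\|a\|\le\|b\|$. Therefore
$$\tfrac14\|w^\perp\|^2+\tfrac14\operatorname{Tr}w^\perp(2b+a)\ge-\tfrac1{16}\|(2b+a)^\perp\|^2\ge-\tfrac9{32}\|b\|^2 .$$
Altogether,
$$\mathcal S\ge\tfrac1{20}\|w\|^2+\tfrac5{352}\|b\|^2+\tfrac14\operatorname{Tr}n_{11}w+\tfrac34\|\eta\|^2\ge0 .$$
This proves $\mathcal D_1\ge0$.

By (6.10) we also have $\|tZ\|^2\lesssim\mathcal S$. Then (6.8) gives $\|K_0^{-1/2}P_1R\|^2+\|w\|^2\lesssim\mathcal D_1$. Since $\Theta=K_0Z+R$ and $\|QZ\|^2\le(\operatorname{Tr}Q)^{1/2}\|w\|$, we obtain (6.2). ∎

**Corollary 6.2.** *Proposition 6.1 holds for $H_0=H(0)$ and $\Theta=H(\Delta)-H(0)$ with $\Delta\in\mathcal H^0$, if $\operatorname{Tr}$ is replaced by $\operatorname{tr}$. Here $\operatorname{tr}\Theta f(H_0+\Theta)$ means $\operatorname{tr}\Theta\,(f(H_0+\Theta)-f(H_0))$.*

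*Proof.* In almost every Floquet fiber, $H_0$ has compact resolvent and $\Theta$ is Hilbert–Schmidt. Apply Proposition 6.1, with the unitary $\operatorname{diag}(1,-1)$, to the compression of $\Theta$ to the range of $\mathbf 1(|H_0|\le j)$. Then let $j\to\infty$, using the standard bound $\|f(H)-f(H')\|\le\|f'\|_\infty\|H-H'\|$. Finally, integrate over the fibers, applying the Cauchy–Schwarz inequality to the square of (6.2). ∎

## 7. Proof of Theorem 1.1

### 7.1. A priori bounds

**Proposition 7.1.** *For small $h$, every $\phi\in\mathcal H^0$ with $\mathcal E(\phi)=0$ belongs to $\mathcal H^2$ and satisfies $\|\phi\|_2\lesssim\|\phi\|_0\lesssim1$.*

*Proof.* Let $\epsilon=\|\phi\|_0$, $\Delta=-2hV^{1/2}\phi$ and $\Theta=H(\Delta)-H(0)$.

*Step 1. Testing the equation.* By (2.4), $\operatorname{tr}\Theta\tanh(\beta H(\Delta)/2)=8h^2\epsilon^2$. For $f(E)=\tanh(\beta E/2)$, the measure $\varrho$ in (6.1) has a positive density on $(0,\infty)$. We obtain
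$$\int\mathcal D_\lambda\,d\varrho(\lambda)+8h^2\big\langle\phi,(1-V^{1/2}\chi_\beta(\mathfrak h)V^{1/2})\phi\big\rangle=0,\tag{7.1}$$
where $\mathfrak h$ acts on the variable $x$.

We treat the second term in the spirit of [8]. Expanding the resolvents in $\chi_\beta(\mathfrak h)=2T\sum_\omega G_\omega G_{-\omega}$ gives, in operator norm,
$$\chi_\beta(\mathfrak h)=\chi_{\beta_{\rm c}}(\mathfrak h_0)+hS+O(h^2).$$
The operator $S$ is the term linear in $-i\nabla\cdot A(hx)-iA(hx)\cdot\nabla$. It is uniformly bounded and self-adjoint, and $\overline S=-S$. So its expectation in the real function $v(\cdot-y)$ vanishes.

For fixed $y$, let $P_y$ be the projection onto $\varphi_*(\cdot-y)$. Since $\ell\ge\theta P^\perp$, it follows that
$$1-V(\cdot-y)^{1/2}\chi_\beta(\mathfrak h)V(\cdot-y)^{1/2}\ge\tfrac\theta2P_y^\perp-Ch^2 .$$
Decompose $\phi(x,y)=\Psi(hy)\varphi_*(x-y)+\zeta(x,y)$ according to $P_y$. All $\mathcal D_\lambda$ are nonnegative by Corollary 6.2, so (7.1) yields
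$$\int\mathcal D_\lambda\,d\varrho(\lambda)\lesssim h^4\epsilon^2,\qquad\|\zeta\|_0\lesssim h\epsilon .\tag{7.2}$$
In particular, $\epsilon/2\le\|\Psi\|_{L^2}\le\epsilon$. Since $\phi$ is symmetric, $\|(\Psi(hx)-\Psi(hy))\varphi_*\|_0\lesssim h\epsilon$. By Plancherel's theorem and the last bound in (4.1),
$$\|m\Psi\|_{L^2}\lesssim h\epsilon .\tag{7.3}$$

*Step 2. The bound $\epsilon\lesssim1$.* Choose a continuous function $0\le\vartheta\le1$, supported in some set $\{\lambda_0\le|E|\le\lambda'\}$ with $\lambda_0>0$, such that $\vartheta(\mathfrak h_0)v\ne0$. By norm resolvent convergence, $\vartheta(\mathfrak h)\to\vartheta(\mathfrak h_0)$ in norm. Hence Step 1 gives $\|\vartheta(\mathfrak h)\Delta\|_0\gtrsim h\epsilon$.

By (7.2), there is a $\lambda\in[\lambda_0/2,\lambda_0]$ with $\mathcal D_\lambda\lesssim h^4\epsilon^2$. For the corresponding projection $Q$, Lemma 3.1 gives $\operatorname{tr}Q\lesssim\|G_{\pi T}\|_0^2\lesssim1$. Now (6.2) yields
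$$h\epsilon\lesssim h\epsilon^{1/2}+h^2\epsilon ,$$
and so $\epsilon\lesssim1$.

*Step 3. Pointwise bounds.* For a kernel $S$ let $u_S(x)=\|S(x,\cdot)\|_{L^2(\mathbb R^d)}$. This is a periodic function, and its $L^p$ norms are taken with respect to the normalized measure on a period cell.

By Step 1, the symmetry of $\phi$ and (7.3),
$$u_\phi(x)\le|\Psi_<(hx)|+u'(x),\qquad\|u'\|_{L^2}\lesssim h\epsilon,\qquad\|\Psi_<\|_{H^1}\lesssim\epsilon .$$
Since $d\le3$, we have $\|\Psi_<\|_{L^\infty}\lesssim h^{-1/2}\epsilon$. Moreover, on every unit cube, the $L^2$ norm of $u'$ with respect to Lebesgue measure is $O(h^{1-d/2}\epsilon)$.

The second expression in (2.2), together with (2.4), gives
$$u_\phi\lesssim g*u_\phi,\qquad g=\sum_\omega|\omega|^{-1}\sup_X|G_\omega| .$$
By Lemma 3.1, $\langle r\rangle^4g\in L^2$. Summing over unit cubes, we conclude that $\|u_\phi\|_{L^\infty}\lesssim h^{-1/2}\epsilon$. By Schur's test, $\sigma=V^{1/2}\phi$ has operator norm $O(h^{-1/2})$. Interpolating $(u_\phi-|\Psi_<|)_+$ between $L^2$ and $L^\infty$, and using $H^1\subset L^6$, we also get $\|u_\phi\|_{L^6}\lesssim\epsilon$.

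We have the pointwise inequalities
$$u_{\sigma\widetilde G_\omega}\lesssim|\omega|^{-1}u_\phi,\qquad u_{G_\omega S}\le\big(\sup_X|G_\omega|\big)*u_S,\qquad u_{\sigma S}\le u_\phi\,(V*u_S^2)^{1/2},$$
and the same for $\overline G_\omega$ and $\overline\sigma$. Apply them to (2.3) from right to left, with the exponents $6$, $3$ and $2$. This gives
$$\|\mathcal N_h(\phi)\|_0\lesssim\|u_\phi\|_{L^6}^3\lesssim\epsilon .$$

*Step 4. Regularity.* By (5.2) and (4.2), $\|\phi_<\|_2\lesssim\epsilon$. By (4.2) and Lemma 5.1(a), the map $\eta\mapsto\mathcal F_h(\phi_<+\eta)_>$ is a contraction of the ball $\{\|\eta\|_2\le\epsilon\}$. Let $\eta$ be its fixed point.

The function $\phi_>$ solves the same fixed point equation. Hence (4.2) and (5.1), with $M\lesssim h^{-1/2}$, give
$$\|\phi_>-\eta\|_0\lesssim h\,\|\phi_>-\eta\|_0 .$$
Thus $\phi_>=\eta$, and the proposition follows. ∎

### 7.2. Extracting the Ginzburg–Landau equation

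Let $\alpha$ solve (1.1), and put $\phi=h^{-1}V^{1/2}\alpha$ and $\epsilon=\|\phi\|_0$. Define $\psi$ by
$$\psi\varphi_*=\mathcal R_0\big(\kappa\phi-\mathcal N_h(\phi)\big).$$
By Proposition 7.1 and Lemma 5.1(a), $\|\psi\|_{H^4}\lesssim\epsilon\lesssim1$. By (5.2) and Proposition 4.3,
$$\|\phi-\psi\varphi_*\|_2\lesssim h^2\epsilon .\tag{7.4}$$
In particular $\epsilon\le2\|\psi\|_{L^2}$, and (5.3) gives the bound on $\xi$.

By the definition of $\psi$,
$$\mathcal L\psi=\kappa(\phi-\psi\varphi_*)_*-\mathcal N_h(\phi)_* .$$
By (7.4) and Lemma 5.1(a),(b), the right side equals $-\Lambda_3|\psi|^2\psi+O(h^2\epsilon)$ in $L^2$. This proves Theorem 1.1. ∎

## 8. Proof of Theorem 1.2

Testing (1.2) with $\psi_0$ and using elliptic regularity gives $\|\psi_0\|_{H^4}\lesssim\|\psi_0\|_{L^2}\lesssim1$. Let $\phi_0=\psi_0\varphi_*$. By Proposition 4.3 and Lemma 5.1(b),
$$\|\mathcal F_h(\phi_0)-\phi_0\|_2\lesssim h^2\|\psi_0\|_{L^2}.\tag{8.1}$$

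### 8.1. Approximate solutions

Let $\phi_1=\mathcal F_h(\phi_0)$ and $\alpha=\alpha[\phi_1]$. The first bound in (a) follows from (8.1) and (5.3). Moreover,
$$\mathcal E(\phi_1)=h^2\big(\kappa(\phi_0-\phi_1)+\mathcal N_h(\phi_1)-\mathcal N_h(\phi_0)\big)=O(h^4\|\psi_0\|_{L^2})\quad\text{in }\mathcal H^2 .$$
By (2.4), the right side of (1.1) equals $\alpha[\phi_1-\mathcal E(\phi_1)]$. The map $\phi\mapsto\alpha[\phi]$ has Lipschitz constant $O(h)$ on balls of $\mathcal H^2$. This proves (a).

### 8.2. Exact solutions

We use the classical device of adding a multiplier along the orbit and then removing it by symmetry. Let $\mathsf P$ be the real-orthogonal projection in $\mathcal H^0$ onto the tangent space of the orbit of $\phi_0$. Consider the equation
$$\phi=\mathcal F_h(\phi)-\mathcal R_h\mathsf P(\phi-\phi_0),\qquad\text{that is,}\qquad\mathcal E(\phi)=-h^2\mathsf P(\phi-\phi_0).\tag{8.2}$$
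By Proposition 4.3, the linearization of the first form at $\phi_0$ is
$$1-\mathcal R_0\big(\kappa-\mathcal N_h'(\phi_0)-\mathsf P\big)+O(h^2)\quad\text{on }\mathcal H^2 .$$

Since $\mathcal R_0$ maps into the range of $P$, the leading operator is triangular with respect to $P$ and $P^\perp$. Its off-diagonal entry is bounded, and its diagonal entry on the range of $P^\perp$ is the identity. By Lemma 5.1(b), its other diagonal entry is
$$(\mathcal L+\kappa)^{-1}(\mathcal J+\mathsf P)+O(h^2),$$
where $\mathcal J$ is the linearization of (1.2) at $\psi_0$ and we identify $\psi\varphi_*$ with $\psi$. Over the reals, $\mathcal J$ is self-adjoint with compact resolvent, and by nondegeneracy $\mathsf P$ projects onto its kernel. Hence $\mathcal J+\mathsf P:H^2\to L^2$ is bijective, and the linearization of (8.2) has a uniformly bounded inverse.

By Lemma 5.1(a), (8.1) and the contraction principle, (8.2) has exactly one solution $\phi$ in an $\mathcal H^2$-ball around $\phi_0$ whose radius is independent of $h$. It satisfies $\|\phi-\phi_0\|_2\lesssim h^2$.

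Let $\zeta=\mathsf P(\phi-\phi_0)$, and choose a generator $\mathsf T$ with $\mathsf T\phi_0=\zeta$ and $|\mathsf T|\lesssim\|\zeta\|_0$. By (8.2) and Lemma 5.1(c),
$$0=\operatorname{Re}\langle\zeta,\mathsf T\phi\rangle=\|\zeta\|_0^2\,(1+O(h^2)).$$
Thus $\zeta=0$ and $\mathcal E(\phi)=0$. By (5.3), $\alpha=\alpha[\phi]$ is the required solution.

For uniqueness, let $\alpha'$ be as in (b) and put $\phi'=h^{-1}V^{1/2}\alpha'$. After applying a symmetry, we may assume that $\phi'$ is a point of its orbit closest to $\phi_0$ in $\mathcal H^0$. Then $\|\phi'-\phi_0\|_0\lesssim\delta$ and $\mathsf P(\phi'-\phi_0)=0$, so $\phi'$ solves (8.2). By (7.4) and interpolation between $L^2$ and $H^4$,
$$\|\phi'-\phi_0\|_2\lesssim\delta^{1/2}+h .$$
For small $\delta$ and $h$ it follows that $\phi'=\phi$. This proves (b).

For (c), the set of solutions of (1.2) is compact in $H^2$, and nondegenerate orbits are isolated by the implicit function theorem. So there are finitely many orbits. For small $h$, distinct orbits give distinct orbits of solutions of (1.1). By Theorem 1.1 and the compactness of $H^4\subset H^2$, the distance of $\psi$ from the solution set of (1.2) tends to zero as $h\to0$, uniformly over all solutions $\alpha$. The uniqueness in (b) then gives surjectivity. ∎

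### 8.3. Optimality

*Proof of Proposition 1.3.* Put $b=\Lambda_3a^2>0$. The linearization at $\psi_0$ couples the Fourier modes $q+k$ and $q-k$. For $k=0$ its kernel is $i\mathbb R\psi_0$, the tangent space of the orbit. For $k\ne0$ the corresponding $2\times2$ matrix has determinant
$$(k\cdot\Lambda_0k)^2+2b\,k\cdot\Lambda_0k-4(q\cdot\Lambda_0k)^2 .$$
This is positive for all but finitely many $k$, and for each $k$ it vanishes for at most one value of $b$. This proves the first claim.

Suppose that $\alpha=h\psi\alpha_*+o(h^3)$ in $\mathcal H^0$ along a sequence $h\to0$, with $\psi$ depending on $h$. Then $\psi\to\psi_0$ in $L^2$, and $\sigma=h^{-1}V\alpha=\psi v+o(h^2)$. By (2.2),
$$h^{-2}\big(K(\psi v)-\psi\alpha_*\big)=N(\sigma)+o(1).$$
Take the $q$-th Fourier coefficient in $X$ and the Fourier transform in $r$, and let $h\to0$. Since $\|\phi-\phi_0\|_2\lesssim h^2$, we can pass to the limit in $N(\sigma)$. With everything evaluated at $\beta=\beta_{\rm c}$, the result is
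$$\hat v(p)\Big[\tfrac12\partial_s^2\Xi_\beta(\varepsilon_{p+sq/2},\varepsilon_{p-sq/2})\big|_{s=0}+D\beta\,\partial_\beta\chi_\beta(\varepsilon_p)-8Ta^2\sum_\omega\frac{\hat v(p)^2}{(\omega^2+\varepsilon_p^2)^2}\Big]=0 .$$
As $|p|\to\infty$, the first term in the bracket is asymptotic to $-q^2/(4\varepsilon_p^2)$. The second is exponentially small, and the third is $O(\varepsilon_p^{-3})$. So $\hat v$ vanishes for large $|p|$.

But $\hat v$ is real analytic, because $v$ decays exponentially, and $v\ne0$. This contradiction completes the proof. ∎
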